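\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Global large solutions for one-dimensional compressible power-law fluids,
down to the energy-critical flow index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a compressible non-Newtonian fluid on the one-dimensional torus, with pressure $\rho^\gamma$, $\gamma\geq1$, and a viscous stress that grows like the $n$-th power of the strain rate. We prove global existence and uniqueness for arbitrarily large data whenever $n\geq 2\gamma/(3\gamma-1)$. This covers every shear-thickening power law and a range of shear-thinning ones, with or without yield stress. The density may be discontinuous. The density and the stress are bounded uniformly in time, and at positive times they obey a bound in which the size of the data enters only through the energy. The threshold is optimal for this last bound. The main difficulty is that the stress has no maximum principle in this range and its time integral does not control the density. We show instead that a large stress cannot occur without dissipating a definite amount of energy.
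\end{abstract}

\section{Introduction}

We study the large-data problem for a compressible fluid whose viscous stress is a nonlinear function of the strain rate. In one space dimension, with periodic boundary conditions, the equations are
\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
\partial_t\rho+\partial_y(\rho u)&=0,\\
\partial_t(\rho u)+\partial_y(\rho u^2)&=\partial_y\big(S(\partial_yu)-a\rho^\gamma\big).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $u$. The pressure is $a\rho^\gamma$, with $a>0$ and $\gamma\geq1$. The odd nondecreasing function $S$ gives the viscous stress in terms of the strain rate $D=\partial_yu$. For $D>0$, three standard choices are
\begin{equation}\label{eq:examples}
S(D)=\mu_0D^n,\qquad S(D)=\mu_0(1+D^2)^{\frac{n-1}{2}}D,\qquad S(D)=\tau_0+\mu_0D^n .
\end{equation}
They are the power law, the Carreau law, and the Herschel--Bulkley law with yield stress $\tau_0$. The exponent $n>0$ is the \emph{flow index}; many papers use $p=n+1$ instead. The fluid is shear-thickening if $n>1$ and shear-thinning if $n<1$.

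We work with the mass coordinate $x$ and the specific volume $v=1/\rho$. After a change of units, which multiplies $S$ by a constant, the total mass and $a$ are equal to $1$. On $\T=\R/\mathbb{Z}$, system \eqref{eq:euler} becomes
\begin{equation}\label{eq:lag}
\partial_tv=\partial_xu,\qquad \partial_tu=\partial_x\sigma,\qquad
\sigma=S(D)-p(v),\qquad D=\frac{\partial_xu}{v},\qquad p(v)=v^{-\gamma}.
\end{equation}
The quantity $\sigma$ is the Cauchy stress. It is continuous in space even when the density is not.

The question is whether the density stays bounded and positive for all large data. For a Newtonian fluid, $S(D)=\mu_0D$, the answer is classical. It goes back to Kanel' \cite{Ka} and to Kazhikhov and Shelukhin \cite{KS}, and to Serre \cite{Se} and Hoff \cite{Ho86} for discontinuous densities. The momentum equation controls $\int_0^t\sigma$, and since $D=\partial_t\ln v$, this integral controls $\ln v$. Basov and Shelukhin \cite{BS} treated Bingham fluids, for which $n=1$. When $n<1$, however, $S(D)$ is much smaller than $D$ at high strain rates, and a bound on $\int_0^t S(D)$ no longer bounds $\int_0^tD$.

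In several dimensions, weak solutions were built for viscosities that grow exponentially \cite{Ma} or that force the divergence to be bounded \cite{FLM}. Dissipative solutions \cite{AFN} and local strong solutions \cite{KMN} are also available. On a bounded interval, strong solutions exist locally in time \cite{YX}, and globally when the initial energy is small \cite{YSF,XY}; see also \cite{YL}. On the line, the isentropic Cauchy problem is studied in \cite{FZ}, and \cite{FWZ} states a global result for a heat-conducting shear-thinning fluid whose density decays slowly at infinity. The latter is set in weighted Sobolev spaces, with a bound on the density that deteriorates in time. These two papers concern a different problem and are not used here.

The closest earlier work is that of Bresch, Burtea and Szlenk \cite{BBS}, extended to the line by Li, Yang and Zhu \cite{LYZ}. They construct large solutions for the power law with $n$ large, and let $n\to\infty$. Their starting point is a maximum principle for $\sigma$, whose sign condition is $n\geq\gamma$. (For Newtonian fluids with degenerate viscosity, a maximum principle for the stress was used in \cite{CDNP}.) This condition excludes every shear-thinning fluid, and also the moderately shear-thickening ones.

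We remove it and solve the large-data problem in the range
\begin{equation}\label{eq:nstar}
n\geq n_*:=\frac{2\gamma}{3\gamma-1}\in\Big(\frac23,1\Big].
\end{equation}
For instance, $n_*=7/8$ if $\gamma=7/5$, and $n_*=7/10$ if $\gamma=7$. To our knowledge, this is the first result for shear-thinning fluids that bounds the density uniformly in time for all large data. The index $n_*$ is the one for which the energy is scale invariant. For $n<n_*$ we obtain global solutions only under a condition on the data, and the general large-data problem remains open there.

\section{Main results}

We assume that $S:(0,\infty)\to(0,\infty)$ is locally Lipschitz and that, for some $\Lambda\geq1$, $\mu\in(0,1]$ and $n>0$,
\begin{align}
0\leq D\,S'(D)&\leq\Lambda S(D)\quad\text{for almost all }D>0,\label{eq:S1}\\
\mu D^n\leq S(D)&\leq\mu^{-1}D^n\quad\text{for all }D\geq1.\label{eq:S2}
\end{align}
The laws \eqref{eq:examples} satisfy these assumptions. We extend $S$ as an odd function. To allow a yield stress, we set $\cS(D)=\{S(D)\}$ for $D\neq0$ and $\cS(0)=[-S(0^+),S(0^+)]$. Then $\cS$ is a maximal monotone graph.

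A datum $(v_0,u_0)$ is \emph{admissible} if $v_0>0$, $v_0,1/v_0\in L^\infty(\T)$ and $u_0\in W^{1,\infty}(\T)$. Subtracting a constant from $u$, we always assume $\int_\T u_0=0$. We write $\|\cdot\|_q$ for the norm of $L^q(\T)$ and put
\begin{gather*}
\bar v=\int_\T v_0,\qquad e(v)=\int_{\bar v}^v\big(p(\bar v)-p(s)\big)\,ds\geq0,\qquad
E_0=\int_\T\Big(\frac{u_0^2}{2}+e(v_0)\Big),\\
M_0=1+S\big(1+\|\partial_xu_0\|_\infty\|1/v_0\|_\infty\big)+\|p(v_0)\|_\infty .
\end{gather*}
Thus $E_0$ is the initial energy, and $M_0$ bounds the initial stress and pressure.

\begin{definition}\label{def:sol}
A \emph{global solution} of \eqref{eq:lag} is a triple $(v,u,\sigma)$ with $v>0$ such that, for all $T>0$,
\[
v,\ 1/v,\ u,\ \partial_xu,\ \sigma\in L^\infty((0,T)\times\T),\qquad \partial_tu,\ \partial_x\sigma\in L^2((0,T)\times\T),
\]
$(v,u)|_{t=0}=(v_0,u_0)$, and almost everywhere
\[
\partial_tv=\partial_xu,\qquad\partial_tu=\partial_x\sigma,\qquad \xi:=\sigma+p(v)\in\cS(D),\qquad D:=\partial_xu/v .
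\]
\end{definition}

In this class the change to Eulerian coordinates is locally bi-Lipschitz, so we also get a solution of \eqref{eq:euler}. The regularity is sufficient to multiply the second equation by $u$, which gives
\begin{equation}\label{eq:energycont}
E(t):=\int_\T\Big(\frac{u^2}{2}+e(v)\Big)(t)=E_0-\int_0^t\int_\T v\,\xi D .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma\geq1$, and assume \eqref{eq:S1}--\eqref{eq:S2} with $n\geq n_*$. Every admissible datum has a global solution, and the pair $(v,u)$ is unique. For almost all $t>0$,
\begin{equation}\label{eq:mainbound}
\|\sigma(t)\|_\infty+\|p(v(t))\|_\infty\leq C\min\{M_0,\ 1+t^{-n}\},
\end{equation}
where $C$ depends only on $\gamma,n,\Lambda,\mu,\bar v$ and an upper bound for $E_0$.
\end{theorem}

No derivative of $v_0$ is involved, so the density may have jumps or oscillate arbitrarily fast. The next theorem describes what happens below the threshold.

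\begin{theorem}\label{thm:below}
Let $\gamma\geq1$, assume \eqref{eq:S1}--\eqref{eq:S2}, and set
\begin{equation}\label{eq:beta}
\beta=2(1+\Lambda)\max\Big\{\frac1n-\frac1{n_*},\,0\Big\}.
\end{equation}
\begin{enumerate}
\item[(a)] There is $C_*\geq1$, depending only on $\gamma,\Lambda,\mu,\bar v$, an upper bound for $E_0$ and a positive lower bound for $n$, with the following property. If an admissible datum satisfies
\begin{equation}\label{eq:criterion}
C_*\,\beta\,E_0\,(C_*M_0)^\beta<1,
\end{equation}
then it has a global solution, $(v,u)$ is unique, and $\sigma$ and $p(v)$ are bounded on $(0,\infty)\times\T$.
\item[(b)] If $n<n_*$, there is no constant $C$ such that every admissible datum with $\bar v=1$ and $E_0\leq1$ has a global solution with $\|p(v(t))\|_\infty\leq C(1+t^{-n})$ for all $t>0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:criterion} is empty when $n\geq n_*$. For the laws \eqref{eq:examples} and any fixed large datum, it also holds on some interval of indices below $n_*$, because $\beta\to0$ as $n\to n_*$. For arbitrary $n>0$ and given $M_0$ and $\bar v$, it holds when the energy is small enough.

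\begin{theorem}\label{thm:qual}
Let $(v,u,\sigma)$ be a solution given by Theorem \ref{thm:main} or Theorem \ref{thm:below}(a).
\begin{enumerate}
\item[(a)] If $S(0^+)=0$, then $v$ is bounded on $(0,\infty)\times\T$, so the density stays away from zero uniformly in time. Moreover,
\[
\|v(t)-\bar v\|_\infty+\|u(t)\|_\infty\longrightarrow0\quad\text{as }t\to\infty .
\]
\item[(b)] If $v_0\in H^1(\T)$ and $\operatorname{ess\,inf}_{(0,R)}S'>0$ for every $R>0$, then $v\in L^\infty(0,T;H^1(\T))$ and $u\in L^2(0,T;H^2(\T))$ for all $T>0$.
\end{enumerate}
\end{theorem}

Part (b) applies to the three laws \eqref{eq:examples} when $n\leq1$, and to the Carreau law for all $n$. In those cases the solution is strong in the usual sense.

\begin{remark}
The problem on an interval with $u=0$ at both ends is included. One extends $v_0$ evenly and $u_0$ oddly; since $\cS$ is odd, uniqueness preserves this symmetry. A law $S(D)=\mu_\infty D+\mu_0(1+D^2)^{(q-1)/2}D$ with $\mu_\infty>0$ satisfies \eqref{eq:S2} with $n=\max\{1,q\}$, so it is covered for all $q>0$ and $\gamma\geq1$.
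\end{remark}

Section \ref{sec:estimates} establishes the uniform bounds on a semi-discrete version of \eqref{eq:lag}, for which every computation is legitimate. Its first subsection adapts known estimates, the second explains the value of $n_*$, and the third contains the new argument. Section \ref{sec:further} proves Theorem \ref{thm:qual} and Theorem \ref{thm:below}(b). Appendix \ref{app:exist} passes to the limit and proves uniqueness, which completes the proofs of Theorem \ref{thm:main} and Theorem \ref{thm:below}(a).

\section{A priori estimates}\label{sec:estimates}

We use the staggered discretization in space, as in \cite{Ho86}. Let $h=1/N$ with $N\geq3$. Define the odd function $S_h$ by $S_h(D)=S(h)D/h$ for $|D|\leq h$ and $S_h(D)=S(D)$ otherwise. It is locally Lipschitz on $\R$ and satisfies \eqref{eq:S1}--\eqref{eq:S2} with the same constants. Integrating \eqref{eq:S1} gives
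\begin{equation}\label{eq:doubling}
S_h(\lambda D)\geq\lambda^\Lambda S_h(D)\qquad\text{for }D>0,\ 0<\lambda\leq1 .
\end{equation}
For $i\in\mathbb{Z}/N\mathbb{Z}$, consider the ordinary differential equations
\begin{equation}\label{eq:ode}
v_i'=\frac{u_{i+1}-u_i}{h},\qquad u_i'=\frac{\sigma_i-\sigma_{i-1}}{h},
\end{equation}
where
\[
D_i=v_i'/v_i,\qquad\xi_i=S_h(D_i),\qquad p_i=v_i^{-\gamma},\qquad\sigma_i=\xi_i-p_i .
\]
Initially, $v_i$ is the mean of $v_0$ on $(ih,(i+1)h)$, and $u_i$ is the mean of $u_0$ on $((i-\frac12)h,(i+\frac12)h)$. We write $\av f=h\sum_if_i$ and
\[
\cD=\av{v\xi D}\geq0,\qquad B=\av{vp|D|},\qquad
m=\max_i|\sigma_i|,\qquad Y=\max\{m,\max_ip_i\}.
\]
The choice of the data gives $Y(0)\leq M_0$. Unless stated otherwise, the constants of this section depend only on the quantities listed in Theorem \ref{thm:below}(a). They never depend on $h$ or $M_0$.

\subsection{Basic estimates}

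\begin{prop}\label{prop:energy}
The solution of \eqref{eq:ode} is global. For all $t\geq0$,
\begin{equation}\label{eq:energy}
\av v=\bar v,\qquad\int_0^\infty\cD\leq E_0,\qquad\av{vp}\leq\Pi:=(\gamma-1)E_0+\bar v^{1-\gamma}.
\end{equation}
\end{prop}
\begin{proof}
Summing the first equation gives $\av v=\bar v$. Let $E_h=\av{u^2/2+e(v)}$. Summation by parts gives $E_h'=-\cD$, and Jensen's inequality gives $E_h(0)\leq E_0$. Since $e(v)\to\infty$ as $v\to0$, the solution remains in a compact subset of $\{v_i>0\}$, so it is global. Finally, $\av{vp}=\bar v^{1-\gamma}+(\gamma-1)\av{e(v)}$.
\end{proof}

Next comes the analogue of Hoff's estimate on the acceleration \cite{Ho95}, which was used for power laws in \cite{BBS}. We need it locally in time. Let $W(D)=\int_0^DS_h$ and $\cH=\av{vW(D)-vpD}$.

\begin{prop}\label{prop:hoff}
We have
\begin{equation}\label{eq:hoffid}
\cH'+\av{(u')^2}=\av{\gamma vpD^2-vD\,(\xi D-W(D))}.
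\end{equation}
If $\max_i|D_i|\leq\Delta$ on a time interval $J$, and $J'$ is the middle third of $J$, then
\begin{equation}\label{eq:hoff}
\int_{J'}\av{(u')^2}\leq\Big(\frac3{|J|}+\gamma\Delta\Big)\int_J(\cD+B).
\end{equation}
\end{prop}
\begin{proof}
Summation by parts gives $\av{(u')^2}=-\av{\sigma\,(vD)'}$. Since $v'=vD$ and $p'=-\gamma pD$,
\[
\xi\,(vD)'=(vW(D))'+vD(\xi D-W(D)),\qquad p\,(vD)'=(vpD)'+\gamma vpD^2 .
\]
This proves \eqref{eq:hoffid}. By monotonicity, $0\leq W(D)\leq\xi D$. Hence $|\cH|\leq\cD+B$, and the right side of \eqref{eq:hoffid} is at most $\gamma\Delta(\cD+B)$ on $J$. Multiply \eqref{eq:hoffid} by the piecewise affine function that equals $1$ on $J'$ and vanishes at the ends of $J$, and integrate.
\end{proof}

The computation behind the maximum principle of \cite{BBS} gives no bound in our range. It does limit the speed at which the stress can grow. For $M\geq1$, set
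\begin{equation}\label{eq:scales}
\Delta=\Big(\frac{2M}{\mu}\Big)^{1/n}\geq1,\qquad\tau=\frac1{16(2\Lambda+\gamma)\Delta}.
\end{equation}

\begin{prop}\label{prop:growth}
On any time interval where $Y\leq M$, we have $|D_i|\leq\Delta$ for all $i$, and almost everywhere
\begin{equation}\label{eq:growth}
m'\leq\frac M{16\tau},\qquad Y'\leq\frac M{16\tau}.
\end{equation}
\end{prop}
\begin{proof}
We have $|\xi_i|\leq2M$, so $|D_i|\leq\Delta$ by \eqref{eq:S2}. In particular $p_i'\leq\gamma M\Delta$.

The functions $D_i$ are $C^1$, and $\sigma_i$, $m$, $Y$ are locally Lipschitz. By \eqref{eq:S1}, for almost every $t$,
\[
\sigma_i'=s_iD_i'+\gamma p_iD_i,\qquad\text{with }s_i\geq0\text{ and }s_iD_i^2\leq\Lambda\xi_iD_i .
\]
Moreover, \eqref{eq:ode} gives
\[
v_i(D_i'+D_i^2)=(v_iD_i)'=h^{-2}(\sigma_{i+1}-2\sigma_i+\sigma_{i-1}).
\]
At an index where $\sigma_i$ is maximal, $D_i'\leq0$, and so $\sigma_i'\leq\gamma M\Delta$. At an index where $\sigma_i$ is minimal, $D_i'\geq-D_i^2$, and so $-\sigma_i'\leq(2\Lambda+\gamma)M\Delta=M/(16\tau)$. Almost everywhere, the derivative of a maximum of finitely many Lipschitz functions is the derivative of one that attains it. This gives \eqref{eq:growth}.
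\end{proof}

\subsection{Heuristic for the threshold}

This subsection is not used in the proofs. Suppose that the stress reaches a large value $M$, and that the stress and the pressure were no larger shortly before. By Proposition \ref{prop:growth}, the stress has been of order $M$ for a time $\tau\sim M^{-1/n}$.

The region where this happens carries either a pressure of order $M$ or a viscous stress of order $M$. The energy therefore limits its length to about $1/M$. The density is at most $M^{1/\gamma}$, so its mass is at most about $M^{1/\gamma-1}$. The stress must fall off across this mass, which forces
\[
\int\!\!\int(\partial_x\sigma)^2\gtrsim\tau M^{3-1/\gamma}.
\]
On the other hand, \eqref{eq:hoff} bounds the same integral by $\tau^{-1}$ times a quantity that is small when the dissipation is small. These two bounds conflict if $\tau^2M^{3-1/\gamma}\gtrsim1$, that is, if $n\geq n_*$.

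At $n=n_*$, each such event therefore dissipates a fixed amount of energy, and only finitely many can occur. Counting of this kind is familiar from energy-critical problems, for instance \cite{St}.

\subsection{Closing the estimates}

Let $\alpha=(\mu^2/128)^{1/n}$. If $M\geq128/\mu$, then $M/64>S(1)$, and \eqref{eq:S2} gives
\begin{equation}\label{eq:alpha}
|\xi_i|\geq M/64\quad\Longrightarrow\quad|D_i|\geq(\mu M/64)^{1/n}=\alpha\Delta .
\end{equation}
The following proposition is the main step. Recall $\beta$ from \eqref{eq:beta}.

\begin{prop}\label{prop:cost}
There are $M_*\geq128/\mu$ and $c_*\in(0,1]$ with the following property. Let $M\geq M_*$ and $s\geq\tau$. If $Y\leq M$ on $J=[s-\tau,s]$ and $m(s)\geq M/8$, then
\[
\delta:=\int_J\cD\geq c_*M^{-\beta}.
\]
\end{prop}
\begin{proof}
We may assume $\delta\leq1$. We bound $\int_{J'}\av{(u')^2}$ from above and from below.

\medskip\noindent\emph{Upper bound.} Let $0<\lambda\leq1$. If $|D_i|>\lambda\Delta$, then \eqref{eq:doubling} and \eqref{eq:S2} give
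\[
|\xi_i|\geq\lambda^\Lambda S(\Delta)\geq2M\lambda^\Lambda\geq\lambda^\Lambda p_i .
\]
Separating these indices from the others and using \eqref{eq:energy}, we get $B\leq\lambda\Delta\Pi+\lambda^{-\Lambda}\cD$ on $J$. Since $\gamma\Delta\tau\leq1$, estimate \eqref{eq:hoff} yields
\[
\int_{J'}\av{(u')^2}\leq\frac4\tau\big(\delta+\lambda\Pi+\lambda^{-\Lambda}\delta\big).
\]
Take $\lambda=\delta^{1/(1+\Lambda)}$, or let $\lambda\to0$ if $\delta=0$. Then
\begin{equation}\label{eq:upper}
\int_{J'}\av{(u')^2}\leq\frac{4(2+\Pi)}{\tau}\,\delta^{1/(1+\Lambda)} .
\end{equation}

\noindent\emph{Lower bound.} By \eqref{eq:growth}, $m\geq M/16$ on $J$. Since $\delta\leq1$, the set
\[
G=\{t\in J':\cD(t)\leq6/\tau\}
\]
has measure at least $\tau/3-\tau/6=\tau/6$. Fix $t\in G$ and let $A=\{i:|\sigma_i|\geq M/32\}$. If $i\in A$, then $p_i\geq M/64$ or $|\xi_i|\geq M/64$. By \eqref{eq:energy} and \eqref{eq:alpha},
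\begin{equation}\label{eq:length}
h\sum_{i\in A}v_i\leq\frac{64}{M}\Big(\Pi+\frac{\cD}{\alpha\Delta}\Big)\leq\frac KM,
\qquad K:=64\Big(\Pi+\frac{96(2\Lambda+\gamma)}{\alpha}\Big).
\end{equation}
Choose $M_*>K/\bar v$. Since $\av v=\bar v$, some index does not belong to $A$. Since $v_i\geq M^{-1/\gamma}$, inequality \eqref{eq:length} also gives $h\,\#A\leq KM^{1/\gamma-1}$.

Start from an index where $|\sigma_i|\geq M/16$, and move to the right until the first index outside $A$. This takes at most $\#A$ steps, and $\sigma$ changes by at least $M/32$. As $\sigma_i-\sigma_{i-1}=hu_i'$, the Cauchy--Schwarz inequality gives
\[
(M/32)^2\leq h\,\#A\;\av{(u')^2}\leq KM^{1/\gamma-1}\av{(u')^2}.
\]
Integrating over $G$,
\begin{equation}\label{eq:lower}
\int_{J'}\av{(u')^2}\geq\frac{\tau M^{3-1/\gamma}}{6144\,K}.
\end{equation}

\noindent\emph{Conclusion.} We have $3-1/\gamma=2/n_*$, and $\tau\geq cM^{-1/n}$ by \eqref{eq:scales}. Comparing \eqref{eq:upper} and \eqref{eq:lower}, we find
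\[
\delta^{1/(1+\Lambda)}\geq c\,M^{2/n_*-2/n}.
\]
Since $M\geq1$, this proves the claim.
\end{proof}

It follows that a large value of $Y$ must decay unless energy is dissipated. Let
\[
T_M=\tau+\frac{\ln4}{\gamma\alpha\Delta}=L\,M^{-1/n},
\]
where $L$ depends only on $\gamma,n,\Lambda,\mu$.

\begin{prop}\label{prop:step}
Let $M\geq M_*$ and $Y(t)\leq M/2$. There is $t^+\in(t,t+T_M]$ such that $Y\leq M$ on $[t,t^+]$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\int_t^{t^+}\cD=c_*M^{-\beta}$;
\item[(ii)] $t^+=t+T_M$ and $Y(t^+)\leq M/4$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t^+$ be the first time $s$ at which $\int_t^s\cD=c_*M^{-\beta}$, or $t+T_M$ if there is no such time before it. Let $t^*$ be the largest $s\leq t^+$ such that $Y\leq M$ on $[t,s]$. By \eqref{eq:growth}, $Y\leq9M/16$ on $[t,\min\{t^*,t+\tau\}]$.

Suppose that $t^*>t+\tau$. For $s\in[t+\tau,t^*)$, the dissipation on $[s-\tau,s]$ is less than $c_*M^{-\beta}$. So $m(s)<M/8$ by Proposition \ref{prop:cost}. If $p_i(s)\geq M/4$, then $\xi_i=\sigma_i+p_i\geq M/8$, and \eqref{eq:alpha} gives $(\ln p_i)'=-\gamma D_i\leq-\gamma\alpha\Delta$. Therefore
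\begin{equation}\label{eq:decay}
Y(s)\leq\max\Big\{\frac M4,\ \frac{9M}{16}\,e^{-\gamma\alpha\Delta(s-t-\tau)}\Big\}\qquad\text{for }s\in[t+\tau,t^*].
\end{equation}

In all cases $Y(t^*)<M$, so $t^*=t^+$ by continuity. If $t^+<t+T_M$, then (i) holds. Otherwise \eqref{eq:decay} gives (ii).
\end{proof}

Iterating this alternative gives the uniform bounds.

\begin{prop}\label{prop:bound}
Let $C_*=\max\{4M_*,1/c_*\}$. If \eqref{eq:criterion} holds, then $Y$ is bounded on $[0,\infty)$, uniformly in $h$. If $n\geq n_*$, then
\[
Y(t)\leq C\min\{M_0,1+t^{-n}\}\qquad\text{for all }t>0,
\]
with $C$ as in Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
We construct times $t_j$ and levels $R_j\in\{M_*,2M_*,4M_*,\dots\}$ with $Y(t_j)\leq R_j/2$. Let $t_0=0$, and let $R_0$ be the smallest level that is at least $2M_0$. Then $R_0\leq4M_*M_0$.

Given $(t_j,R_j)$, apply Proposition \ref{prop:step} with $M=R_j$ and set $t_{j+1}=t^+$. In case (ii), set $R_{j+1}=\max\{R_j/2,M_*\}$. Otherwise set $R_{j+1}=2R_j$, and call the step \emph{upward}. In both cases $Y(t_{j+1})\leq R_{j+1}/2$, and
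\begin{equation}\label{eq:walk}
Y\leq R_j\ \text{ on }[t_j,t_{j+1}],\qquad t_{j+1}-t_j\leq LR_j^{-1/n}.
\end{equation}

To reach the level $2^IR_0$, the sequence must make an upward step from each level $2^iR_0$ with $0\leq i<I$. These steps take place on time intervals with disjoint interiors. By \eqref{eq:energy},
\[
c_*R_0^{-\beta}\sum_{i=0}^{I-1}2^{-i\beta}\leq E_0 .
\]
The full series is infinite if $\beta=0$, and at least $1/\beta$ if $\beta>0$. Condition \eqref{eq:criterion} therefore bounds $I$, so $R_j\leq\bar R$ with $\bar R$ independent of $h$. Each upward step dissipates at least $c_*\bar R^{-\beta}$, so there are finitely many. Each other step lasts at least $L\bar R^{-1/n}$. Hence $t_j\to\infty$, and $Y\leq\bar R$ on $[0,\infty)$.

Now let $n\geq n_*$, so that $\beta=0$. There are at most $k=\lfloor E_0/c_*\rfloor$ upward steps. Hence $Y\leq2^kR_0\leq CM_0$.

For the second bound, let $t\in[t_j,t_{j+1}]$. If $R_j\leq2^kM_*$, then $Y(t)\leq C$. Otherwise none of $R_0,\dots,R_j$ equals $M_*$, so each earlier step that is not upward halves the level. This gives $R_j\leq2^{2k-(j-i)}R_i$ for $0\leq i\leq j$. By \eqref{eq:walk},
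\[
t\leq L\sum_{i=0}^jR_i^{-1/n}\leq L\Big(\frac{4^k}{R_j}\Big)^{1/n}\sum_{l=0}^\infty2^{-l/n}.
\]
Thus $Y(t)\leq R_j\leq Ct^{-n}$.
\end{proof}

\section{Large time behaviour, regularity and optimality}\label{sec:further}

In the first two subsections, $(v,u,\sigma)$ is the solution built in Appendix \ref{app:exist}, and constants may depend on the datum. The functions $\sigma$ and $p(v)$ are bounded on $(0,\infty)\times\T$. By \eqref{eq:S2}, $|D|\leq\bar\Delta$ for some constant $\bar\Delta$.

\subsection{Convergence to equilibrium}

We prove Theorem \ref{thm:qual}(a), so $S(0^+)=0$ here. We call a function $f\geq0$ of time \emph{negligible} if $\int_t^{t+1}f\to0$ as $t\to\infty$. Define the mean pressure
\[
q(t)=\frac1{\bar v}\int_\T v\,p(v).
\]
Jensen's inequality gives $q\geq p(\bar v)$.

\begin{prop}\label{prop:negl}
The functions $\|\partial_xu\|_1$, $\|\partial_x\sigma\|_2$, $|q'|$ and $\varepsilon:=\|\sigma+q\|_\infty$ are negligible.
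\end{prop}
\begin{proof}
By \eqref{eq:energycont}, $\int_\T v\xi D$ is negligible. For every $\lambda>0$,
\[
\int_\T v|D|\leq\lambda\bar v+\frac1{S(\lambda)}\int_\T v\xi D,\qquad
\int_\T v|\xi|\leq S(\lambda)\bar v+\frac1\lambda\int_\T v\xi D .
\]
Since $\lambda$ and $S(\lambda)$ can be taken arbitrarily small, both left sides are negligible. This covers $\|\partial_xu\|_1=\int_\T v|D|$. It also covers $|q'|$, because $\bar vq'=(1-\gamma)\int_\T vp(v)D$.

In the same way, the discrete solution satisfies $B\leq C(\lambda\bar v+\cD/S(\lambda))$ when $h\leq\lambda$. Apply \eqref{eq:hoff} on $[t,t+3]$ and let $h\to0$, using \eqref{eq:conv}. We obtain
\[
\int_{t+1}^{t+2}\|\partial_x\sigma\|_2^2\leq C\lambda+C_\lambda\big(E(t)-E(t+3)\big).
\]
As $E$ is nonincreasing and nonnegative, $\|\partial_x\sigma\|_2$ is negligible. Finally, $\int_\T v(\sigma+q)=\int_\T v\xi$. Hence $\varepsilon\leq\|\partial_x\sigma\|_2+\bar v^{-1}\int_\T v|\xi|$.
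\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qual}(a)]
Let $z=\ln(p(v)/q)$. It is bounded on bounded time intervals, and $\partial_tz=-\gamma D-q'/q$. Fix $\eta>0$ and set $\eta'=p(\bar v)(1-e^{-\eta})/2$. Choose $d>0$ with $S(d)<\eta'$.

Suppose that $|z|\geq\eta$ and $\varepsilon(t)\leq\eta'$. Then $\xi=q(e^z-1)+(\sigma+q)$ has the sign of $z$, and $|\xi|\geq\eta'$. So $D$ has the sign of $z$, and $|D|\geq d$. When $\varepsilon(t)>\eta'$, we use only $|D|\leq\bar\Delta$. In both cases, almost everywhere on $\{|z|\geq\eta\}$,
\[
\partial_t|z|\leq-\gamma d+\omega(t),\qquad
\omega:=\gamma(d+\bar\Delta)\frac{\varepsilon}{\eta'}+\frac{|q'|}{p(\bar v)} .
\]
By Proposition \ref{prop:negl}, $\omega$ is negligible. Given $0<\zeta<\gamma d/2$, choose $t_0$ such that $\int_s^{s+1}\omega\leq\zeta$ for all $s\geq t_0$. Then
\[
\int_s^t(\omega-\gamma d)\leq\zeta-\frac{\gamma d}{2}(t-s)\qquad\text{for }t\geq s\geq t_0 .
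\]
For fixed $x$, integrate from the last time in $[t_0,t]$ at which $|z|\leq\eta$, or from $t_0$ if there is none. This gives
\[
\|z(t)\|_\infty\leq\zeta+\max\Big\{\eta,\ \|z(t_0)\|_\infty-\frac{\gamma d}{2}(t-t_0)\Big\}.
\]
Since $\eta$ and $\zeta$ can be taken arbitrarily small, $\|z(t)\|_\infty\to0$. Now $v=q^{-1/\gamma}e^{-z/\gamma}$ and $\int_\T v=\bar v$. Hence $q^{-1/\gamma}\to\bar v$ and $\|v(t)-\bar v\|_\infty\to0$. In particular $v$ is bounded for all time, and so is $\partial_xu=vD$.

Finally, $u$ has zero mean, so
\[
\|u(t)\|_2\leq\int_t^{t+1}\big(\|\partial_xu\|_1+\|\partial_x\sigma\|_2\big)\longrightarrow0 .
\]
As $u(t)$ is uniformly Lipschitz, $\|u(t)\|_\infty\to0$.
\end{proof}

\subsection{Propagation of regularity}

\begin{proof}[Proof of Theorem \ref{thm:qual}(b)]
Fix $T>0$ and write $\delta_bf=f(\cdot+b)-f$ for a difference in $x$. The lower bound on $S'$ gives $|\delta_bD|\leq C|\delta_b\xi|$. Since $v$ is bounded above and below on $[0,T]$,
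\[
|\partial_t\delta_b\ln v|=|\delta_bD|\leq C\big(|\delta_b\sigma|+|\delta_b\ln v|\big).
\]
We have $\|\delta_b\sigma\|_2\leq|b|\,\|\partial_x\sigma\|_2$ and $\ln v_0\in H^1(\T)$. Gr\"onwall's lemma gives $\|\delta_b\ln v(t)\|_2\leq C|b|$ on $[0,T]$, so $v\in L^\infty(0,T;H^1)$. The same inequality then gives $D\in L^2(0,T;H^1)$. Hence $\partial_xu=vD\in L^2(0,T;H^1)$.
\end{proof}

\subsection{Optimality of the threshold for the smoothing bound}

\begin{proof}[Proof of Theorem \ref{thm:below}(b)]
We start from a thin dense slab at rest. Let $\bar v=1$, let $\kappa>0$ be small, and set $\ell=1/(6e(\kappa))$. Then $\ell\to0$ as $\kappa\to0$, and
\[
\ell\geq c\,\kappa^{\gamma-1}/\ln(1/\kappa).
\]
Take $u_0=0$. Take $v_0=\kappa$ on an interval $I$ of length $3\ell$, and $v_0=(1-3\ell\kappa)/(1-3\ell)$ elsewhere. This datum is admissible, $\int_\T v_0=1$, and $E_0=\frac12+o(1)\leq1$.

Suppose that it has a global solution. Let $\varphi$ be the piecewise affine function that equals $1$ on the middle third of $I$ and vanishes outside $I$. By \eqref{eq:energycont},
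\[
\Big|\frac d{dt}\int_\T\varphi v\Big|=\Big|\int_\T\varphi'u\Big|\leq2\ell^{-1/2}.
\]
At the time $t_\kappa=\kappa\ell^{3/2}$, we thus have $\int_\T\varphi v\leq5\ell\kappa$. Consequently,
\[
\|p(v(t_\kappa))\|_\infty\geq(5\kappa)^{-\gamma}.
\]
On the other hand, $(3\gamma-1)/2=\gamma/n_*$, so
\[
t_\kappa^{-n}\leq C\kappa^{-\gamma n/n_*}\big(\ln(1/\kappa)\big)^{3n/2}.
\]
If $n<n_*$, the right side is $o(\kappa^{-\gamma})$ as $\kappa\to0$. Hence no bound of the form $C(1+t^{-n})$ can hold.
\end{proof}

\appendix
\section{Existence and uniqueness of solutions}\label{app:exist}

\subsection{A stability inequality}

We use the relative energy method \cite{Da}. In mass coordinates it requires no derivative of the density. Set
\[
H(v,\tilde v)=e(v)-e(\tilde v)-e'(\tilde v)(v-\tilde v).
\]
On compact subsets of $(0,\infty)^2$, this function is comparable to $(v-\tilde v)^2$.

\begin{lemma}\label{lem:stab}
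Let $K\geq1$ and $0\leq\eta\leq1$. Let $v,\tilde v$ be Lipschitz functions of time with values in $[1/K,K]$. Assume that $|D|,|\tilde D|\leq K$, $\xi\in\cS(D)$, $\tilde\xi\in\cS(\tilde D)$ and
\[
|\partial_tv-vD|+|\partial_t\tilde v-\tilde v\tilde D|\leq\eta .
\]
Set $\sigma=\xi-p(v)$ and $\tilde\sigma=\tilde\xi-p(\tilde v)$. Then, with $C=C(K,\gamma,S)$,
\[
\partial_tH(v,\tilde v)+\frac1{2K}(\xi-\tilde\xi)(D-\tilde D)\leq(\sigma-\tilde\sigma)\,\partial_t(v-\tilde v)+CH(v,\tilde v)+C\eta .
\]
\end{lemma}
\begin{proof}
Write $[f]=f-\tilde f$. Taylor's formula and the bound on $\partial_t\tilde v$ give
\[
\partial_tH=-[p]\,\partial_t[v]+O([v]^2).
\]
Moreover, $\partial_t[v]=v[D]+\tilde D[v]+O(\eta)$. Therefore
\[
[\sigma]\,\partial_t[v]=\partial_tH+v[\xi][D]+[\xi]\tilde D[v]+O([v]^2+\eta).
\]

We claim that $|[\xi]\tilde D|\leq C|[D]|$. If $|[D]|\geq|\tilde D|/2$, this follows from $|[\xi]|\leq2S(K)$. Otherwise $D$ and $\tilde D$ have the same sign, and \eqref{eq:S1} gives $S'\leq2\Lambda S(K)/|\tilde D|$ between them. This proves the claim.

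Since $[\xi][D]\geq0$, the claim implies $([\xi]\tilde D)^2\leq C[\xi][D]$. By Young's inequality,
\[
|[\xi]\tilde D[v]|\leq\frac1{2K}[\xi][D]+C[v]^2 .
\]
The result follows because $v\geq1/K$.
\end{proof}

\subsection{Uniqueness}

Two solutions in the sense of Definition \ref{def:sol} satisfy
\[
\frac12\frac d{dt}\|u-\tilde u\|_2^2=-\int_\T(\sigma-\tilde\sigma)\,\partial_t(v-\tilde v).
\]
Add the integral of the inequality of Lemma \ref{lem:stab}, with $\eta=0$. If the data agree, Gr\"onwall's lemma gives $(v,u)=(\tilde v,\tilde u)$.

\subsection{Passage to the limit}

Assume \eqref{eq:criterion}, which always holds if $n\geq n_*$. Fix $T>0$. By Proposition \ref{prop:bound}, $\sigma_i$, $p_i$ and $D_i$ are bounded uniformly in $t$ and $h$. Since $(\ln v_i)'=D_i$, the volumes $v_i$ are bounded above and below on $[0,T]$, uniformly in $h$. Integrating \eqref{eq:hoffid} then gives
\begin{equation}\label{eq:H1}
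\int_0^T\av{(u')^2}\leq C_T .
\end{equation}

We introduce the following functions on $[0,T]\times\T$.
\begin{itemize}
\item $v^h,\sigma^h,\xi^h$ are equal to $v_i,\sigma_i,\xi_i$ on $(ih,(i+1)h)$.
\item $U^h$ is equal to $u_i$ on $((i-\frac12)h,(i+\frac12)h)$.
\item $u^h$ and $\Sigma^h$ are the piecewise affine functions with $u^h(ih)=u_i$ and $\Sigma^h((i+\frac12)h)=\sigma_i$.
\end{itemize}
Then
\begin{equation}\label{eq:interp}
\begin{gathered}
\partial_tv^h=\partial_xu^h,\qquad\partial_tU^h=\partial_x\Sigma^h,\qquad\|\partial_x\Sigma^h\|_2^2=\av{(u')^2},\\
\|U^h-u^h\|_\infty\leq C_Th,\qquad\|\Sigma^h-\sigma^h\|_2\leq h\|\partial_x\Sigma^h\|_2 .
\end{gathered}
\end{equation}
If $|D_i|\geq h$, then $\xi_i\in\cS(D_i)$. Otherwise $|\xi_i|\leq S(h)$, so $\xi_i\in\cS(D)$ for some $|D|\leq h$; we take the one of least modulus. In this way we obtain a measurable function $D^h$ with
\[
\xi^h\in\cS(D^h),\qquad|\partial_tv^h-v^hD^h|\leq C_Th .
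\]

Take two mesh sizes $h,h'$, and now write $[f]=f^h-f^{h'}$. By \eqref{eq:interp} and the bound on $\partial_xu^h$,
\[
\frac12\frac d{dt}\|[U]\|_2^2=\int_\T[U]\,\partial_x[\Sigma]=-\int_\T[\sigma]\,\partial_t[v]+r,
\]
where
\[
|r|\leq C_T(h+h')\big(\|\partial_x\Sigma^h\|_2+\|\partial_x\Sigma^{h'}\|_2\big).
\]
By \eqref{eq:H1}, $\int_0^T|r|\leq C_T(h+h')$. The initial data converge in $L^2(\T)$. Lemma \ref{lem:stab} and Gr\"onwall's lemma therefore give
\begin{equation}\label{eq:cauchy}
\sup_{[0,T]}\big(\|[U]\|_2^2+\|[v]\|_2^2\big)+\int_0^T\!\!\int_\T[\xi][D]\longrightarrow0\qquad\text{as }h,h'\to0 .
\end{equation}
Along a subsequence, which can be chosen independent of $T$, we obtain
\begin{equation}\label{eq:conv}
\begin{gathered}
(v^h,U^h)\to(v,u)\ \text{ in }C([0,T];L^2(\T)),\qquad E_h(t)\to E(t)\ \text{ for all }t,\\
\Sigma^h\rightharpoonup\sigma\ \text{ in }L^2(0,T;H^1(\T)).
\end{gathered}
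\end{equation}
By \eqref{eq:interp}, $\partial_tv=\partial_xu$ and $\partial_tu=\partial_x\sigma$. Moreover, $\xi^h\rightharpoonup\xi=\sigma+p(v)$ and $D^h\rightharpoonup D=\partial_xu/v$ in $L^2((0,T)\times\T)$.

It remains to prove that $\xi\in\cS(D)$. Along a further subsequence, $\iint\xi^hD^h$ converges to some number $\ell$. Letting $h'\to0$ and then $h\to0$ in \eqref{eq:cauchy}, we get $\ell=\iint\xi D$.

We now use two standard facts \cite[Chapter II]{Br}. First, $\cS$ induces a maximal monotone operator on $L^2((0,T)\times\T)$. Second, if $\mathcal A$ is maximal monotone on a Hilbert space, $g_j\in\mathcal Af_j$, $f_j\rightharpoonup f$, $g_j\rightharpoonup g$ and $\limsup(f_j,g_j)\leq(f,g)$, then $g\in\mathcal Af$. They give $\xi\in\cS(D)$ almost everywhere.

Thus $(v,u,\sigma)$ is a global solution. The bounds of Proposition \ref{prop:bound} pass to the limit. This completes the proofs of Theorem \ref{thm:main} and Theorem \ref{thm:below}(a).

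\end{document}
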